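\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ii}{\sqrt{-1}\,}
\renewenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Clifford-Killing spaces on Riemannian manifolds}
\author{Claude}
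\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact homogeneous Riemannian manifolds that have Killing vector fields of constant length, and we find all vector spaces of such fields on them. This answers a question of V.N.~Berestovski\u\i\ and Yu.G.~Nikonorov in the compact case. The underlying criterion holds on every Riemannian manifold. For an irreducible subgroup $H$ of $G=SO(n)$, $n\geq 9$, or $G=SU(n)$, we show that $G/H$ has an invariant metric with such fields unless $H$ comes from the isotropy group of a symmetric space. We also prove that a compact positively curved manifold with four orthonormal Killing fields is a rational homology sphere, and give a three-dimensional counterexample to Wolf's Homogeneity Conjecture.

\vspace{2mm}
\noindent Key words and phrases: homogeneous space, Killing field of constant length, Clifford-Killing space, Clifford-Wolf translation, Clifford module, holonomy system, positive curvature.
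\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and the main results}

A {\it Clifford-Killing space} ({\it CK-space}) is a nonzero real vector space of Killing fields of constant length. Equivalently, it is the span of Killing fields that are orthonormal at every point. Such fields are the infinitesimal form of Clifford-Wolf translations, the isometries of constant displacement. V.N.~Berestovski\u\i\ and Yu.G.~Nikonorov \cite{BN} classified the complete simply connected manifolds that have such fields in all directions, and found all CK-spaces on round spheres. In Question~1 of \cite{BN} they asked which homogeneous Riemannian manifolds have CK-spaces, and what these spaces are, in particular the maximal ones.

The existence problem was solved by J.A.~Wolf \cite{Wo} for symmetric spaces, and by M.~Xu and J.A.~Wolf \cite{XW} for normal homogeneous spaces of compact simple groups. In the latter class one finds locally only Lie groups, odd-dimensional spheres and $SU(2m)/Sp(m)$. The work closest to ours is that of Yu.G.~Nikonorov \cite{Ni} on arbitrary compact homogeneous manifolds. He proved that the simple ideals in which a field of constant length has nonzero components are pairwise orthogonal. He also proved that each of them either consists of fields of constant length, or forms a classical Hermitian symmetric pair with the centralizer of the field. These theorems restrict the field. Here we determine the metrics and the CK-spaces.

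The algebras $so(n)$, $n\geq7$, $su(n)$, $n\geq3$, and $sp(n)$, $n\geq2$, will be regarded as algebras of skew-Hermitian matrices over $\mathbb{F}=\R,\C,\mathbb{H}$. We identify $so(n)$ with $\Lambda^2\R^n$ and embed $su(n)$ in $so(2n)$. By $\langle\cdot,\cdot\rangle$ and $|\cdot|$ we denote an invariant inner product and its norm.

\begin{definition}\label{special}
A quadratic form $q$ on a compact simple Lie algebra $\s$ is special if, up to an isomorphism of $\s$, it is of one of the following types:

{\rm (B)} $q(Y)=c|Y|^2$, where $\s$ is arbitrary;

{\rm (A)} $q(Y)=\operatorname{Re}\tr(AY^*Y)$, where $A$ is a Hermitian matrix over $\mathbb{F}$ and $\s$ is $so(2m)$, $su(2m)$ or $sp(m)$;

{\rm (F)} $q(Y)=c|Y|^2+\langle\omega,Y\wedge Y\rangle$, where either $\s=so(n)$ and $\omega\in\Lambda^4\R^n$, or $\s=su(n)$ and $\omega$ is a real primitive $(2,2)$-form on $\C^n$.
\end{definition}

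\begin{theorem}\label{main}
Let a compact connected Lie group $G$ act transitively and almost effectively by isometries on $(M,g)$; for instance, $G$ may be the full connected isometry group. Let $o\in M$.

1) The Lie algebra $\g$ contains a CK-space if and only if it has nontrivial center or a simple ideal on which the form $Y\mapsto g_o(Y,Y)$ is special.

2) The CK-spaces in $\g$ are exactly the nonzero subspaces of the spaces $V(E)$ of Definition \ref{stand}. These are built explicitly from the center, simple ideals, Clifford modules, spaces of decomposable bivectors, and certain lines in $u(n)$. They form finitely many $\Ad(G)$-classes, which are listed in Proposition \ref{blocks} and Theorem \ref{class}.
\end{theorem}

Forms of type (A) give essentially Stiefel manifolds. Forms of type (F), in contrast with the short list of \cite{XW}, exist for all irreducible isotropy groups apart from an explicit family. To describe it, let $P$ be an irreducible symmetric space of compact type and $L$ its connected linear isotropy group. If $P$ is Hermitian, write $L=L'\cdot U(1)$ with $L'\subset SU(m)$ connected. If $P$ is quaternion-K\"ahler, write $L=L'\cdot Sp(1)$ with $L'\subset Sp(m)\subset SU(2m)$ connected.

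\begin{theorem}\label{irr}
Let $H$ be a closed connected subgroup of a compact simple Lie group $G$, with $0<\dim H<\dim G$. Consider the property that $\g$ contains a CK-space for some $G$-invariant Riemannian metric on $G/H$.

1) If $G=SO(n)$, $n\geq9$, and $H$ is irreducible on $\R^n$, the property fails exactly in the following cases: $H=L$ for some $P$; $H=L'$ for a Hermitian or quaternion-K\"ahler $P$ of rank $\geq2$; $H=L'\cdot U(1)$ for a quaternion-K\"ahler $P$ of rank $\geq2$. In all other cases some invariant metric has a CK-space of dimension $n-1$.

2) If $G=SU(n)$, $n\geq3$, and $H$ is irreducible on $\C^n$, the property fails exactly when $H=L'$ for a Hermitian or quaternion-K\"ahler $P$ of rank $\geq2$.

3) If $G=Sp(n)$, $n\geq2$, and $H$ is irreducible on $\mathbb{H}^n$, or if $G$ is exceptional, the property fails.
\end{theorem}

The case of exceptional $G$ also follows from \cite{Ni}. The next result needs no homogeneity.

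\begin{theorem}\label{sphere}
Let $M$ be a compact Riemannian manifold of positive sectional curvature that is not a rational homology sphere. Then its Killing fields of constant length form a Lie algebra isomorphic to $0$, $\R$ or $so(3)$. In particular, $M$ has no CK-space of dimension $4$.
\end{theorem}

In the first section we reduce the study of fields of constant length to compact Lie algebras. In the second we find the quadratic forms that are constant on an adjoint orbit. This gives, in the third section, a criterion for constant length on an arbitrary Riemannian manifold.

Theorem \ref{main} is proved in Section 4. There we also describe the Lie algebra generated by any CK-space.

The fifth section treats the isotropy algebras allowed by special forms, and the sixth contains the proof of Theorem \ref{irr}. For reducible isotropy of type (F), our answer remains the linear-algebraic condition of Theorem \ref{main} and is not a list. Already for tori this condition is a problem of fitting an ellipsoid to given points.

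Theorem \ref{sphere} is proved in Section 7.

In the last section we reduce the noncompact homogeneous case to an abelian ideal. We do not classify the CK-spaces in that ideal; we show that this task contains the open Hurwitz problem on sums of squares. We end with a three-dimensional counterexample to the Homogeneity Conjecture.

\section{Preliminaries}

Manifolds are connected, but are not assumed complete. Let $\g$ be any Lie algebra of Killing fields on $(M,g)$. Each $x\in M$ gives a positive semidefinite form $g_x$ on $\g$. For subsets of $\g$, the sign $\perp$ means $g_x$-orthogonality for all $x$. We write $\Int(\g)$ for the group of inner automorphisms and $\odot$ for the symmetric product.

Let $\bb$ be the set of elements of $\g$ with bounded $\Int(\g)$-orbit. The next lemma is essentially known, see \cite{Ni,XN}.

\begin{lemma}\label{bounded}
The set $\bb$ is an ideal of $\g$ and a compact Lie algebra. If $X\in\g$ has constant length, then $X\in\bb$, and all fields $aX$, $a\in\Int(\g)$, have the same constant length.
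\end{lemma}

\begin{proof}
Clearly $\bb$ is an $\Int(\g)$-invariant subspace. The group $\Int(\g)$ acts on it as a bounded linear group, and so preserves an inner product. This proves the first assertion.

Define $\Phi:S^2\g\to C^\infty(M)$ by $\Phi(X\odot Y)=g(X,Y)$. The identity
$$W\cdot g(X,Y)=g([W,X],Y)+g(X,[W,Y])$$
shows that $\Phi$ is a homomorphism of $\g$-modules. If $\Phi(X\odot X)$ is constant, then $\Phi$ annihilates $W_1\cdots W_r(X\odot X)$ for all $r\geq1$ and $W_j\in\g$. Expanding exponentials, we get $g(aX,aX)=g(X,X)$. Finally, a suitable finite sum of forms $g_x$ is positive definite on $\g$. It is constant on the orbit of $X$, so this orbit is bounded.
\end{proof}

We write
$$\bb=\z\oplus\s_1\oplus\dots\oplus\s_k,\qquad X=X_0+X_1+\dots+X_k,$$
where $\z$ is the center of $\bb$ and the $\s_i$ are simple. All summands are ideals of $\g$.

We shall use the Schur orthogonality relations in the following form.

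\begin{lemma}\label{schur}
Let $U_j$ be pairwise non-isomorphic, nontrivial, absolutely irreducible real modules of a compact group $K$. The linear map $\bigoplus_jU_j^*\otimes U_j\to C(K)$ that sends $\varphi\otimes u$ to the function $a\mapsto\varphi(au)$ is injective. All functions in its image have mean value zero.
\end{lemma}

\section{On quadratic forms that are constant on adjoint orbits}

Let $\s$ be a compact simple Lie algebra. For the matrix algebras listed in the introduction, let $\mathcal{A}$ be the space of forms $\operatorname{Re}\tr(AY^*Y)$ with $A$ Hermitian and traceless. For $so(n)$, $n\geq7$, and $su(n)$, $n\geq4$, let $\mathcal{F}$ be the space of forms $\langle\omega,Y\wedge Y\rangle$ with $\omega$ as in Definition \ref{special}. In the other cases put $\mathcal{A}=0$, respectively $\mathcal{F}=0$.

The known decomposition of the symmetric square of the adjoint representation (Table 5 in \cite{OV}) reads
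\begin{equation}\label{dec}
S^2\s^*=\R\oplus\mathcal{A}\oplus\mathcal{F}\oplus\mathcal{W}\oplus\mathcal{U}.
\end{equation}
Here $\mathcal{W}$ has highest weight $2\theta$, where $\theta$ is the highest root. The module $\mathcal{U}$ is zero for $su(n)$, $n\geq2$, and $so(n)$, $n\geq7$. It has highest weight $2\pi_2$ for $sp(n)$, and dimension $27$, $324$, $650$, $1539$, $3875$ for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$.

The nonzero summands are absolutely irreducible and pairwise non-isomorphic, with one exception. For $so(8)$ we have $\mathcal{F}=\mathcal{F}_+\oplus\mathcal{F}_-$. The modules $\mathcal{A},\mathcal{F}_+,\mathcal{F}_-$ are then absolutely irreducible and non-isomorphic, and the outer automorphisms permute them in all possible ways. The adjoint module occurs in (\ref{dec}) only as $\mathcal{A}$ for $su(n)$, $n\geq3$.

Call $Y\in so(n)$ {\it thin} if $Y\wedge Y=0$, that is, if the bivector $Y$ is decomposable. Call $Y\in u(n)$ {\it thin} if it has an eigenvalue of multiplicity at least $n-1$.

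\begin{pred}\label{zeros}
Let $0\neq Y\in\s$. For the nonzero summands of {\rm(\ref{dec})} the following statements hold:

1) all forms in $\mathcal{A}$ vanish at $Y$ if and only if $Y^2\in\R\Id$;

2) all forms in $\mathcal{F}$ vanish at $Y$ if and only if $Y$ is thin;

3) each of $\mathcal{W}$ and $\mathcal{U}$ contains a form that does not vanish at $Y$.
\end{pred}

\begin{proof}
The first statement is clear, and so is the second for $so(n)$. For $su(n)$ we may assume $Y=\sum y_j\epsilon_j$ with $y_1\leq\dots\leq y_n$, where $\epsilon_j$ is the area form of the $j$-th complex coordinate line. The form $(\epsilon_1-\epsilon_{n-1})\wedge(\epsilon_2-\epsilon_n)$ is primitive, and its inner product with $Y\wedge Y$ is $2(y_1-y_{n-1})(y_2-y_n)$. If this vanishes, $Y$ is thin. Conversely, let $Y=s\epsilon+t\epsilon_j$, where $\epsilon$ is the K\"ahler form. Then $Y\wedge Y$ is divisible by $\epsilon$, and hence is orthogonal to all primitive forms.

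Let $e_\alpha\in\s^{\C}$ be root vectors for a Cartan subalgebra containing $Y$. The space $\mathcal{W}^{\C}$ contains the forms $\langle ae_\theta,\cdot\rangle^2$, $a\in\Int(\s)$. The vectors $ae_\theta$ span $\s^{\C}$, so one of these forms is nonzero at $Y$.

Suppose that $\mathcal{U}\neq0$ and all its forms vanish at $Y$. Identifying $\s$ with $\s^*$, we get $Y\odot Y\in\R\oplus\mathcal{A}\oplus\mathcal{W}$. For $sp(n)$, $G_2$ and $F_4$, let $\alpha=\beta$ be any short root. For $E_6,E_7,E_8$, let $\alpha,\beta$ be any orthogonal roots. In both cases $\alpha\pm\beta$ are not roots, and therefore
$$e_\alpha\cdot e_\beta\cdot(Y\odot Y)=2\alpha(Y)\beta(Y)\,e_\alpha\odot e_\beta.$$
The weight $\alpha+\beta$ does not occur in $\R\oplus\mathcal{A}$, since the nonzero weights of $\mathcal{A}$ for $sp(n)$ are the short roots. So the displayed vector lies in $\mathcal{W}^{\C}$.

Consider the equivariant operator $\Omega(u\odot v)=\sum_j[x_j,u]\odot[x^j,v]$, where $x_j,x^j$ are dual bases for the Killing form. Evaluation on $e_\theta\odot e_\theta$ shows that $\Omega$ is the scalar $(\theta,\theta)$ on $\mathcal{W}^{\C}$. Since $\beta-\alpha$ is not a root, the monomial $e_\alpha\odot e_\beta$ enters $\Omega(e_\alpha\odot e_\beta)$ with coefficient $(\alpha,\beta)\neq(\theta,\theta)$. Hence $e_\alpha\odot e_\beta\notin\mathcal{W}^{\C}$, and $\alpha(Y)\beta(Y)=0$.

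For $sp(n)$, $G_2$ and $F_4$ the short roots span, so $Y=0$. In type $E$ the roots orthogonal to $\alpha$ form a system $A_5$, $D_6$ or $E_7$, which spans a hyperplane. Thus $Y$ is proportional to every root $\alpha$ with $\alpha(Y)\neq0$. But if $\alpha$ is such a root, then so is any root at angle $\pi/3$ to it. In both cases we have a contradiction.
\end{proof}

\section{Killing fields of constant length on arbitrary manifolds}

We return to the setting of Section 1. Call an index $i\geq1$ {\it admissible} if the restriction of every $g_x$ to $\s_i$ lies in $\R\oplus\mathcal{A}\oplus\mathcal{F}$. In this case
\begin{equation}\label{gram}
g_x(Y,Y)=c_i(x)|Y|^2+\operatorname{Re}\tr(A_i(x)Y^*Y)+\langle\omega_i(x),Y\wedge Y\rangle,\quad Y\in\s_i,
\end{equation}
with $A_i(x)$ traceless. We put $A_i\equiv0$ if $\mathcal{A}=0$, and $\omega_i\equiv0$ if $\mathcal{F}=0$. If $\s_i\cong so(8)$, we use triality to choose the isomorphism so that the two halves $\omega_i^\pm$ either both vanish identically or both do not.

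For admissible $i$, put $\widehat\s_i=u(n)$ if $\s_i=su(n)$ and $A_i\not\equiv0$, and $\widehat\s_i=\s_i$ otherwise. Let $C_i$ be the cone of all $Y\in\widehat\s_i$ such that
$$Y^2\in\R\Id\ \text{ if }A_i\not\equiv0,\qquad Y\text{ is thin if }\omega_i\not\equiv0.$$

We also define a subspace $\z_i\subset\z$ and a linear function $\lambda_i$ on it. If $\widehat\s_i=\s_i$, put $\z_i=\{Z\in\z:Z\perp\s_i\}$ and $\lambda_i=0$. If $\widehat\s_i=u(n)$, let $\z_i$ consist of those $Z$ for which there is a constant $\lambda_i(Z)$ with
$$g_x(Z,\ii\eta)=\lambda_i(Z)\tr(A_i(x)\eta)$$
for all $x\in M$ and all traceless Hermitian $\eta$. In both cases $\ker\lambda_i=\{Z\in\z:Z\perp\s_i\}$. For $X\in\bb$ with $X_0\in\z_i$ put
$$\widehat X_i=X_i+\ii\lambda_i(X_0)\Id\in\widehat\s_i.$$

\begin{theorem}\label{crit}
Let $\g$ be a Lie algebra of Killing fields on a Riemannian manifold $(M,g)$. A field $X\in\g$ has constant length if and only if $X\in\bb$ and, with $I=\{i\geq1:X_i\neq0\}$, the following conditions hold:

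1) $\s_i\perp\s_j$ for distinct $i,j\in I$;

2) every $i\in I$ is admissible, $X_0\in\z_i$, and $\widehat X_i\in C_i$;

3) the function $g(X_0,X_0)+\sum_{i\in I}c_i|X_i|^2$ is constant on $M$.

If $\g$ is transitive, the functions $c_i$ are constant. If moreover $\g$ is compact, condition 3) always holds.
\end{theorem}

\begin{proof}
By Lemma \ref{bounded} we may assume $X\in\bb$. On the group $K=\prod\Int(\s_i)$ consider the functions $f_x(a)=g_x(aX,aX)$. By the same lemma, $X$ has constant length if and only if every $f_x$ is constant and its mean value does not depend on $x$. We have
$$f_x(a)=g_x(X_0,X_0)+\sum_{i\in I}f_{x,i}(a_i)+2\sum_{i,j\in I,\ i<j}g_x(a_iX_i,a_jX_j),$$
where
$$f_{x,i}(a_i)=g_x(a_iX_i,a_iX_i)+2g_x(X_0,a_iX_i).$$
A mixed term has mean zero in each of its two variables. Integrate over all variables but one, and then over all but two. We see that $f_x$ is constant exactly when all $f_{x,i}$ are constant and all mixed terms vanish. The orbit of $X_i$ spans $\s_i$, so the mixed terms vanish for all $x$ if and only if 1) holds.

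Fix $i\in I$ and apply Lemma \ref{schur} to $f_{x,i}$, using (\ref{dec}). The term $2g_x(X_0,a_iX_i)$ is a matrix coefficient of the adjoint module. Let $U$ be a nontrivial irreducible summand of (\ref{dec}) not isomorphic to this module. It contributes nothing to $f_{x,i}$ if and only if the $U$-component of $g_x|_{\s_i}$ is zero or all forms in $U$ vanish at $X_i$.

If $\widehat\s_i=\s_i$, or if $i$ is not admissible, Proposition \ref{zeros} now shows that all $f_{x,i}$ are constant if and only if 2) holds for $i$.

Let $\widehat\s_i=u(n)$. The summand $\mathcal{F}$ gives the thinness condition, which is the same for $X_i$ and $\widehat X_i$. Write $X_i=\ii\xi$ and $g_x(X_0,\ii\eta)=\tr(B(x)\eta)$, with $B(x)$ traceless Hermitian. Let $(\xi^2)_0$ be the traceless part of $\xi^2$. The adjoint part of $f_{x,i}$ vanishes if and only if
$$A_i(x)\otimes(\xi^2)_0+2B(x)\otimes\xi=0.$$
Since $A_i\not\equiv0$ and $\xi\neq0$, this holds for all $x$ exactly when $(\xi^2)_0=-2\lambda\xi$ and $B\equiv\lambda A_i$ for some constant $\lambda$. These equations say that $X_0\in\z_i$, $\lambda=\lambda_i(X_0)$, and $(\xi+\lambda\Id)^2$ is scalar. So we again obtain 2).

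When 2) holds, the mean value of $f_x$ is the function in 3). This proves the criterion.

Up to a constant factor, $c_i$ is the image under $\Phi$ of the Casimir tensor of $\s_i$, which is $\g$-invariant. So $c_i$ is constant if $\g$ is transitive. If $\g$ is also compact, then $X_0$ is central in $\g$, and the same argument applies to $X_0\odot X_0$.
\end{proof}

If a compact connected group with Lie algebra $\g$ is transitive, then $g_{ao}=g_o\circ\Ad(a^{-1})$. All the data in Theorem \ref{crit} can then be read from the single form $g_o$.

\section{Clifford-Killing spaces and the proof of Theorem \ref{main}}

For admissible $i$, a {\it block} is a nonzero linear subspace of $C_i$ which, in the case $\widehat\s_i=u(n)$, does not contain $\ii\Id$. Let $\rho$ be the Radon-Hurwitz function: $\rho(2^{4a+b}n')=8a+2^b$ for $n'$ odd and $0\leq b\leq3$.

\begin{pred}\label{blocks}
The maximal blocks form finitely many $\Int(\s_i)$-classes, which are as follows.

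1) If $A_i\equiv0$ and $\omega_i\equiv0$, the only maximal block is $\s_i$.

2) If $A_i\equiv0$ and $\omega_i\not\equiv0$, they are represented by $e_1\wedge\R^n$ and $\Lambda^2\R^3$ for $so(n)$, and by the line through $\ii\diag(1,\dots,1,1-n)$ for $su(n)$.

3) If $A_i\not\equiv0$ and $\omega_i\not\equiv0$, there are no blocks for $so(n)$. For $su(n)$ there is one class, that of the line through $\ii\diag(1,\dots,1,-1)$.

4) If $A_i\not\equiv0$ and $\omega_i\equiv0$, the blocks are the spans of anticommuting skew-Hermitian matrices $J_1,\dots,J_l$ with $J_a^2=-\Id$, other than the center of $u(n)$. They exist for $1\leq l\leq r$, where
$$r=\rho(n)-1,\qquad 2\nu+1,\qquad\rho(8n)-5$$
for $\mathbb{F}=\R,\C,\mathbb{H}$ respectively, and $2^\nu$ is the largest power of $2$ dividing $n$.

Call $l$ split if $l\equiv3\pmod 4$, or if $\mathbb{F}=\C$ and $l$ is odd. For split $l$, let $m_\pm$ be the multiplicities in $\mathbb{F}^n$ of the two irreducible Clifford modules over $\mathbb{F}$. Up to conjugation by $O(n)$, $U(n)$ or $Sp(n)$, a block is determined by $l$ and, for split $l$, by the unordered pair $\{m_+,m_-\}$. It is maximal if and only if $l=r$, or $l$ is split and $m_+\neq m_-$. An $O(n)$-class consists of two $SO(n)$-classes if $4$ divides $n$, and of one otherwise.

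In particular, a block that is not contained in $\s_i$ is a line.
\end{pred}

\begin{proof}
Statement 1) is clear. The sum of two nonzero decomposable bivectors is decomposable exactly when their planes have a common line. Planes that meet pairwise either all contain one line or all lie in one three-dimensional space. This proves 2) for $so(n)$. A matrix of rank $2$ has no scalar square, which gives 3) for $so(n)$.

A thin matrix in $u(n)$ has the form $\ii(s\Id+t\Pi)$, with $\Pi$ an orthogonal projector of rank one. For $\Pi\neq\Pi'$ the matrix $\Pi-\Pi'$ has three distinct eigenvalues. Hence a block of thin matrices involves only one projector. As it contains no nonzero scalar matrix, it is a line. This gives 2) and 3) for $su(n)$.

In case 4), polarization of the condition $Y^2\in\R\Id$ gives a basis $J_a$ as stated. If $l\geq2$, anticommutation shows that the block lies in $\s_i$. Such a basis makes $\mathbb{F}^n$ a module over $Cl_l\otimes_{\R}\mathbb{F}$. This algebra is simple unless $l$ is split. For split $l$ it has two irreducible modules, which are distinguished by the action of $J_1\cdots J_l$ and interchanged by $J_1\mapsto-J_1$ (Chapter I of \cite{LM}). Every module has an invariant Hermitian product, and isomorphic modules are isometrically isomorphic. This gives the conjugacy classes. The values of $r$ are classical \cite{ALP}.

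For split $l$, a further generator $J_{l+1}$ anticommutes with $J_1\cdots J_l$ and forces $m_+=m_-$. Conversely, let $l<r$, and let $m_+=m_-$ if $l$ is split. Then the block is conjugate to a hyperplane in a block of dimension $l+1$, so it is not maximal. The assertion on $SO(n)$-classes is Theorem 17 of \cite{BN}.
\end{proof}

\begin{definition}\label{stand}
A system $E=(E_i)_{i\in I}$ consists of a possibly empty set $I$ of admissible indices, with $\s_i\perp\s_j$ for distinct $i,j\in I$, and of maximal blocks $E_i\subset C_i$. We put
$$V(E)=\Bigl\{X=X_0+\sum_{i\in I}X_i\in\bb:\ X_0\in\z_i\text{ and }\widehat X_i\in E_i\text{ for all }i\in I\Bigr\}.$$
The system is reduced if $V(E)$ has nonzero projection to each $\s_i$, $i\in I$.
\end{definition}

\begin{lemma}\label{inside}
Let $V\subset\g$ be a CK-space, and let $I$ be the set of $i\geq1$ for which $V$ has nonzero projection to $\s_i$. For $i\in I$ the map $X\mapsto\widehat X_i$ is defined on $V$, and its image is a block. Moreover, $V\subset V(E)$ for a reduced system $E$ with index set $I$.
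\end{lemma}

\begin{proof}
The elements with $X_i\neq0$ for all $i\in I$ are dense in $V$. By Theorem \ref{crit}, the indices in $I$ are admissible and the corresponding ideals are pairwise orthogonal. By continuity, $X_0\in\z_i$ and $\widehat X_i\in C_i$ for all $X\in V$.

If $\widehat\s_i=u(n)$, the image of $V$ contains a non-scalar matrix $Y$. The matrices $Y^2$ and $(Y+\ii\Id)^2$ cannot both be scalar, so the image does not contain $\ii\Id$. Thus each image is a block, and we take for $E_i$ a maximal block containing it.
\end{proof}

\begin{theorem}\label{class}
Under the assumptions of Theorem \ref{main} the following statements hold.

1) The CK-spaces in $\g$ are the nonzero subspaces of the spaces $V(E)$ with $E$ reduced.

2) For reduced systems, $V(E)\subset V(E')$ if and only if $I\subset I'$, $E_i=E_i'$ for $i\in I$, and the projection of $V(E)$ to $\z$ is orthogonal to $\s_j$ for all $j\in I'\setminus I$. The maximal CK-spaces are the nonzero $V(E)$ that are maximal for this order.

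3) For reduced systems, $V(E)$ and $V(E')$ are $\Ad(G)$-conjugate if and only if $I=I'$ and $E_i$ is $\Int(\s_i)$-conjugate to $E_i'$ for every $i\in I$.

4) The largest dimension of a space of fields of constant length in $\g$ is
$$\max_I\Bigl(\dim\{Z\in\z:Z\perp\s_i\text{ for all }i\in I\}+\sum_{i\in I}r_i\Bigr).$$
Here $I$ runs over the sets of pairwise orthogonal simple ideals on which $g_o$ is special, and $r_i$ is the largest dimension of a block contained in $\s_i$.
\end{theorem}

\begin{proof}
Statement 1) follows from Theorem \ref{crit} and Lemma \ref{inside}.

For a reduced system, $X\mapsto\widehat X_i$ maps $V(E)$ onto $E_i$. Indeed, either $E_i\subset\s_i$, and then $E_i\subset V(E)$, or $E_i$ is a line. Hence $V(E)\subset V(E')$ implies $I\subset I'$ and $E_i\subset E_i'$, with equality by maximality. For $j\in I'\setminus I$ and $X\in V(E)$ we have $\ii\lambda_j(X_0)\Id\in E'_j$. So $\lambda_j(X_0)=0$, that is, $X_0\perp\s_j$. The converse is immediate, and 2) follows.

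In particular, $V(E)$ determines the reduced system $E$. Since $\Ad(G)=\prod\Int(\s_i)$ and $aV(E)=V(aE)$, we get 3).

By Proposition \ref{blocks}, $\s_i$ contains a block exactly when $g_o$ is special on $\s_i$. The kernel of the projection $V(E)\to\z$ is the sum of those $E_i$ that lie in $\s_i$. Its image is orthogonal to these $\s_i$. If all $E_i$ lie in $\s_i$, the image consists of all such elements of $\z$. This proves 4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement follows from part 4) of Theorem \ref{class}. The second follows from parts 1) and 3) and Proposition \ref{blocks}.
\end{proof}

Let $G$ be the full connected isometry group. The classes of maximal CK-spaces under all isometries, or under the orientation-preserving ones, are then the orbits of the corresponding finite group of components on the finite list just obtained.

By Theorem 11 of \cite{BN}, the complete simply connected manifolds with a full orthonormal frame of Killing fields are products of Lie groups and spheres $S^7$. A similar alternative holds for partial frames.

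\begin{theorem}\label{gen}
Let $V$ be a CK-space on an arbitrary Riemannian manifold, and let $\g$ be the Lie algebra it generates. Then $\g$ is compact, and its center and simple ideals are pairwise orthogonal at every point. For each simple ideal $\s$ one of the following statements holds:

1) $g_x|_{\s}$ is a multiple of the Killing form for all $x$;

2) there is an isomorphism $\s\cong so(l+1)$, $l\geq4$, which takes the projection of $V$ to $e_1\wedge\R^{l+1}$ and each $g_x|_{\s}$ to a form $c(x)|Y|^2+\langle\omega(x),Y\wedge Y\rangle$.
\end{theorem}

\begin{proof}
By Lemma \ref{bounded}, $\g=\bb$. The space $V$ projects onto $\z$, and its projection to $\s_i$ generates $\s_i$. So Lemma \ref{inside} applies to all indices, the simple ideals are pairwise orthogonal, and the blocks obtained have dimension at least $2$. They therefore lie in $\s_i$. Hence $\z_i=\z$ and $\lambda_i=0$, that is, $\z\perp\s_i$.

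Suppose that 1) fails for $\s=\s_i$. By Proposition \ref{blocks}, the projection of $V$ consists of decomposable bivectors or has a Clifford basis $J_1,\dots,J_l$. In the first case it generates $so(n)$, so it is conjugate to $e_1\wedge\R^n$. In the second case $e_1\wedge e_{a+1}\mapsto J_a/2$ extends to a homomorphism of $so(l+1)$ onto $\s$. Since $\s$ is simple of rank at least $2$, we have $l\geq4$ and this is an isomorphism.

By the proof of Theorem \ref{crit}, $g_x$ has a constant value $c(x)$ on the orbit of $e_1\wedge e_2$. Thus $g_x-c(x)|\cdot|^2$ vanishes on decomposable bivectors. Any quadratic form on $\Lambda^2\R^{l+1}$ is the sum of a $4$-form and an algebraic curvature tensor. Here the latter has zero sectional curvature, and so is zero.
\end{proof}

\section{Kernels of special forms}

Let $M=G/H$ be as in Theorem \ref{main} and let $\s$ be a simple ideal of $\g$. Every $H$-invariant inner product on $\s/(\s\cap\h)$ extends to one on $\g/\h$. So the examples with semisimple $G$ all arise in the same way. One takes an $\Ad(H)$-invariant positive semidefinite special form on some $\s$ with kernel $\s\cap\h$, and extends it arbitrarily. We now examine the possible kernels. A nonzero form of type (B) has zero kernel.

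\begin{pred}\label{typeA}
Up to conjugation, the subalgebras that are kernels of positive semidefinite forms of type {\rm (A)} are the standard subalgebras $so(k)$, $su(k)$, $sp(k)$, $k\geq0$, and the lines in $su(2m)$ spanned by $\ii\diag(p_1,\dots,p_{2m})$ with $p_1<0<p_2,\dots,p_{2m}$.
\end{pred}

\begin{proof}
Let $A=\diag(a_1,\dots,a_n)$ with $a_1\leq\dots\leq a_n$. Then
$$q(Y)=\sum_{i<j}(a_i+a_j)|y_{ij}|^2+\sum_ia_i|y_{ii}|^2.$$
If $a_1\geq0$, we get the standard subalgebras. Let $a_1<0$. This is impossible over $\mathbb{H}$, and in the other cases $a_j\geq|a_1|$ for $j\geq2$. Over $\R$ the kernel lies in $e_1\wedge\R^n$, so if it is a subalgebra, it is $0$ or $so(2)$.

Over $\C$, by the Cauchy inequality, $q\geq0$ on traceless diagonal matrices if and only if $\sum_{j\geq2}|a_1|/a_j\leq1$. In this case $a_j>|a_1|$ for $j\geq2$, so the kernel is diagonal. It is zero if the inequality is strict, and is spanned by $\ii A^{-1}$ otherwise. Taking $a_j=1/p_j$ gives all the stated lines.
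\end{proof}

\begin{example}
Let $H\subset SU(4)$ be the circle with weights $(-4,2,1,1)$. By Proposition \ref{typeA}, the field $X=\ii\diag(-1,-1,1,1)$ has constant length for an invariant metric on the simply connected manifold $SU(4)/H$. The element $\exp(2\pi X/3)$ lies in $H$ and is not central. It is a nontrivial isometry with a fixed point. So the flow of $X$ does not consist of Clifford-Wolf translations, as it would on a symmetric space (Theorem 8 in \cite{BN}).
\end{example}

Let $\mathfrak{t}\subset so(n)$ be the Cartan subalgebra with basis $\epsilon_j=e_{2j-1}\wedge e_{2j}$.

\begin{pred}\label{tori}
A subspace $\h\subset\mathfrak{t}$ is the kernel of a positive semidefinite form of type {\rm (F)} on $so(n)$ if and only if the images of the $\epsilon_j$ in $\mathfrak{t}/\h$ are pairwise linearly independent and lie on an ellipsoid centered at $0$.
\end{pred}

\begin{proof}
Let $q$ be such a form. Its trace is positive, so we may assume $c=1$. Then $q(\epsilon_j)=1$, which gives the ellipsoid. On the subalgebra $so(4)$ containing $\epsilon_i$ and $\epsilon_j$, the form $q$ is given by the operator $\Id+q(\epsilon_i,\epsilon_j)*$, where $*$ is the Hodge operator. The kernel of $q$ is abelian, so $|q(\epsilon_i,\epsilon_j)|<1$.

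Conversely, let $w_{ij}$ be the inner products of the images for the given ellipsoid. Take $c=1$ and $\omega=\sum_{i<j}w_{ij}\epsilon_i\wedge\epsilon_j$. The resulting form has matrix $(w_{ij})$ on $\mathfrak{t}$. On the orthogonal complement of $\mathfrak{t}$ its eigenvalues are $1\pm w_{ij}$, $i<j$, and possibly $1$. They are all positive.
\end{proof}

\section{Irreducible isotropy groups and the proof of Theorem \ref{irr}}

We attach a canonical form of type (F) to each irreducible subalgebra. The $4$-form involved goes back to B.~Kostant \cite{Ko}. The construction is modeled on the coset Virasoro operator of \cite{GKO} acting on two-fermion states, and its degenerate case on the symmetric space theorem of \cite{GNO}. Related Casimir computations appear in \cite{WZ}. The proofs below are finite-dimensional.

Put $\langle X,Y\rangle=-\frac12\tr(XY)$ on $so(n)$. For a subalgebra $\h$, choose a basis $h_a$ that is orthonormal for the invariant inner product
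$$\kappa(X,Y)=2\langle X,Y\rangle-\tr_{\h}(\ad X\ad Y),$$
and put
$$\tau_{\h}=\sum_a|h_a|^2,\qquad\omega_{\h}=\sum_ah_a\wedge h_a,\qquad\sigma_{\h}=(\tau_{\h},\omega_{\h}).$$
The pair $\sigma$ is additive on direct sums of commuting subalgebras that are orthogonal for $\langle\cdot,\cdot\rangle$. For any form $q(Y)=c|Y|^2+\langle\omega,Y\wedge Y\rangle$ we have
\begin{equation}\label{sum}
\sum_aq(h_a)=c\,\tau_{\h}+\langle\omega,\omega_{\h}\rangle.
\end{equation}

\begin{pred}\label{canon}
Let $\h\subset so(n)$ be irreducible on $\R^n$. The form
$$q_{\h}(Y)=\Bigl(1-\frac{4\tau_{\h}}{n}\Bigr)|Y|^2-\langle\omega_{\h},Y\wedge Y\rangle$$
is $\ad(\h)$-invariant and positive semidefinite. Its kernel is a subalgebra containing $\h$. Every element of the kernel that commutes with $\h$ lies in $\h$.
\end{pred}

\begin{proof}
For $h,Y\in so(n)$ we have
\begin{align*}
\langle h\wedge h,Y\wedge Y\rangle&=2\langle h,Y\rangle^2-\tr(hYhY)\\
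&=2\langle h,Y\rangle^2+|[h,Y]|^2-\tr(h^2Y^2).
\end{align*}
To check the first equality, take $h=\sum t_j\epsilon_j$. On both sides $t_1^2$ has coefficient $0$, and $t_1t_2$ has coefficient $4(y_{12}y_{34}-y_{13}y_{24}+y_{14}y_{23})$.

By irreducibility, $\sum h_a^2=-(2\tau_{\h}/n)\Id$. Therefore
$$q_{\h}(Y)=|Y|^2-2\sum_a\langle h_a,Y\rangle^2-\langle CY,Y\rangle,\qquad C=-\sum_a(\ad h_a)^2.$$
Let $\m$ be the orthogonal complement of $\h$. The center of $\h$, its simple ideals, and $\m$ are pairwise orthogonal for $q_{\h}$. On the center or on a simple ideal we have $\kappa=t\langle\cdot,\cdot\rangle$ for some $t\geq2$. There $C=(t-2)/t$, so $q_{\h}(Y)=(1-\frac2t-\frac{t-2}{t})|Y|^2=0$. Thus $\h$ lies in the kernel, and on $\m$ the form is given by $\Id-C$.

Let $Y\in\m$ be an eigenvector of $C$ with eigenvalue $\mu\geq0$. Put $h_a(t)=e^{t\ad Y}h_a$. The action of $Y$ on $\Lambda^4\R^n$ is skew-symmetric, the norms $|h_a(t)|$ are constant, and $h_a$ lies in the kernel of $q_{\h}$. Hence
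\begin{align*}
|Y\cdot\omega_{\h}|^2&=-\frac{d^2}{dt^2}\Big|_{t=0}\sum_a\langle\omega_{\h},h_a(t)\wedge h_a(t)\rangle=\frac{d^2}{dt^2}\Big|_{t=0}\sum_aq_{\h}(h_a(t))\\
&=2\sum_aq_{\h}([Y,h_a])=2(1-\mu)\mu\,|Y|^2.
\end{align*}
In the last step we used that $[Y,h_a]$ lies in the same eigenspace of $C|_{\m}$ as $Y$.

It follows that $\mu\leq1$, so $q_{\h}\geq0$. The kernel is $\h\oplus\m_1$, where $\m_1$ is the eigenspace with $\mu=1$. This gives the last assertion. The same formula shows that the kernel annihilates $\omega_{\h}$. It therefore preserves $q_{\h}$ and its kernel, and so is a subalgebra.
\end{proof}

We need Simons' holonomy theorem \cite{Si} in the following form. {\it Let $K\subset SO(n)$ be compact, connected, irreducible and not transitive on the unit sphere. Then every algebraic curvature tensor with values in $\kk$ is $K$-invariant.} Recall also that a connected irreducible Lie subgroup of $SO(n)$ is closed.

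\begin{lemma}\label{conf}
Let $\h$ be irreducible, and let $\kk$ be a subalgebra with $\h\subsetneq\kk\subset\ker q_{\h}$. Then $\sigma_{\kk}=\sigma_{\h}$, and the connected group $K$ with Lie algebra $\kk$ is transitive on $S^{n-1}$.
\end{lemma}

\begin{proof}
Both forms $q_{\h}$ and $q_{\kk}$ vanish on both algebras. By (\ref{sum}),
\begin{equation}\label{prod}
\langle\omega_{\mathfrak{a}},\omega_{\mathfrak{a}'}\rangle=\Bigl(1-\frac{4\tau_{\mathfrak{a}}}{n}\Bigr)\tau_{\mathfrak{a}'}\qquad\text{for }\mathfrak{a},\mathfrak{a}'\in\{\h,\kk\}.
\end{equation}
The symmetry of the left side gives $\tau_{\h}=\tau_{\kk}$. Then all four products are equal, so $\omega_{\h}=\omega_{\kk}$.

Let $k_b$ be the chosen basis of $\kk$. The last equality is the Bianchi identity for
$$R=\sum_bk_b\otimes k_b-\sum_ah_a\otimes h_a.$$
So $R$ is an algebraic curvature tensor with values in $\kk$. If it were $K$-invariant, so would be $\sum h_a\otimes h_a$, and $\h$ would be an ideal of $\kk$. The complementary ideal would commute with $\h$, contrary to Proposition \ref{canon}. Simons' theorem finishes the proof.
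\end{proof}

\begin{lemma}[cf. \cite{Ko}]\label{symm}
An irreducible subalgebra $\mathfrak{l}\subset so(n)$ is the isotropy algebra of a symmetric space of compact type if and only if $\sigma_{\mathfrak{l}}=(n/4,0)$.
\end{lemma}

\begin{proof}
Let $l_a$ be the chosen basis. Extend the bracket of $\mathfrak{l}$ and its action on $\R^n$ to $\mathfrak{l}\oplus\R^n$ by $[u,v]=\sum_a\langle l_au,v\rangle l_a$. The Jacobi identity is equivalent to $\omega_{\mathfrak{l}}=0$. If it holds, then $\kappa\oplus\langle\cdot,\cdot\rangle$ is invariant, and we obtain a symmetric pair of compact type. Conversely, for such a pair $-\kappa$ is the restriction of the Killing form to $\mathfrak{l}$. So its bracket on $\R^n$ is proportional to the one above, and $\omega_{\mathfrak{l}}=0$. Finally, (\ref{sum}) for $q_{\mathfrak{l}}$ shows that $\omega_{\mathfrak{l}}=0$ implies $\tau_{\mathfrak{l}}=n/4$.
\end{proof}

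\begin{proof}[Proof of Theorem \ref{irr}]
By Theorem \ref{main}, the property holds if and only if $\h$ is the kernel of an $\Ad(H)$-invariant positive semidefinite special form on $\g$. Type (B) is impossible. So is type (A), since irreducibility would make $A$ scalar. This proves 3), and leaves type (F) in cases 1) and 2).

The algebras $so(n)$, $u(m)$, $sp(m)\oplus sp(1)$ and $spin(9)$ are the isotropy algebras of the symmetric spaces of rank one. By Lemma \ref{symm} and additivity we obtain:

$(*)$ A proper subalgebra $\mathfrak{a}$ of $su(m)$, with $\mathfrak{a}\oplus u(1)$ irreducible, satisfies $\sigma_{\mathfrak{a}}=\sigma_{su(m)}$ if and only if $\mathfrak{a}=\mathfrak{l}'$ for a Hermitian $P$ of rank $\geq2$. The same holds with $sp(m)$, $sp(1)$ and quaternion-K\"ahler $P$.

Suppose that $H$ is one of the groups listed in 1) or 2). Then $\sigma_{\h}=\sigma_{\kk}$ for a subalgebra $\h\subsetneq\kk\subset\g$, namely $so(n)$, $su(m)$, $sp(m)$ or $sp(m)\oplus u(1)$. By (\ref{sum}), a positive semidefinite form of type (F) that vanishes on $\h$ also vanishes on $\kk$. So the property fails.

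Conversely, suppose that the property fails in case 1). Then $\kk=\ker q_{\h}$ is larger than $\h$, and Lemma \ref{conf} applies. For $n\geq9$, the connected groups transitive on $S^{n-1}$ are the isotropy groups of rank one spaces, $SU(m)$, $Sp(m)$ and $Sp(m)\cdot U(1)$ (see 7.13 in \cite{Bes}). In the first case $H=L$ for some $P$ by Lemma \ref{symm}. In the next two, $H=L'$ by $(*)$. In the last case $u(1)\subset\h$ by Proposition \ref{canon}. Then $\h=\mathfrak{a}\oplus u(1)$ with $\mathfrak{a}\subsetneq sp(m)$ and $\sigma_{\mathfrak{a}}=\sigma_{sp(m)}$, so $H=L'\cdot U(1)$ by $(*)$.

Thus for all groups outside the list in 1) we have $\ker q_{\h}=\h$. The form $q_{\h}$ then defines an invariant metric, for which $e_1\wedge\R^n$ is a CK-space.

In case 2), the algebra $\widetilde\h=\h\oplus u(1)$ is irreducible on $\R^{2n}$. The restriction of $q_{\widetilde\h}$ to $su(n)$ involves only the $(2,2)$-part of $\omega_{\widetilde\h}$. This part is $\omega_0+\epsilon\wedge\beta$, where $\omega_0$ is primitive, $\epsilon$ is the K\"ahler form, and $\beta$ is an $H$-invariant $(1,1)$-form. By irreducibility $\beta$ is a multiple of $\epsilon$. So the restriction is of type (F).

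Write $u(n)\cap\ker q_{\widetilde\h}=\kk'\oplus u(1)$ with $\kk'\subset su(n)$. If the property fails, then $\kk'\neq\h$. By Lemma \ref{conf}, $\sigma_{\kk'}=\sigma_{\h}$ and $\kk'\oplus u(1)$ is transitive on the sphere. Since this algebra has nontrivial center, $\kk'$ is $su(n)$ or $sp(n/2)$. Now $H=L'$ by $(*)$.
\end{proof}

For $H=Sp(m)\subset SU(2m)$ the corresponding space $P$ has rank one. This explains the place of $SU(2m)/Sp(m)$ in \cite{Wo,XW}.

\section{Manifolds of positive curvature}

\begin{pred}\label{two}
A compact Riemannian manifold $M$ of positive sectional curvature with two linearly independent commuting unit Killing fields is a rational homology sphere.
\end{pred}

The situation in the proof resembles that of Hamiltonian circle actions with two fixed components, studied in \cite{LT}.

\begin{proof}
Let $X,Y$ be the fields and $n=\dim M$. By Proposition 1 of \cite{BN},
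$$g(\nabla_vX,\nabla_vX)=g(R(v,X)X,v).$$
So the skew-symmetric operator $\nabla X$ has kernel $\R X$. The $1$-form dual to $X$ is therefore a contact form, and $M$ is orientable.

The gradient of $f=g(X,Y)$ is $-\nabla_XY-\nabla_YX=-2\nabla_YX$. It vanishes only where $Y=\pm X$. Since the fields are independent, $f$ is not constant, and both sets $F_\pm=f^{-1}(\pm1)$ are nonempty.

The set $F_\pm$ is the zero set of the Killing field $Z_\pm=X\mp Y$. Hence it is totally geodesic, orientable, and of even codimension. As $1\mp f=\frac12g(Z_\pm,Z_\pm)$, the function $f$ is a Morse-Bott function. Its gradient flow shows that $F_\mp$ is a deformation retract of the connected manifold $M\setminus F_\pm$. In particular, $F_+$ and $F_-$ are connected.

Let $2c$ be the codimension of $F_+$. By Frankel's theorem \cite{Fr}, two disjoint compact totally geodesic submanifolds of $M$ have dimensions with sum less than $n$. So $\dim F_-\leq2c-1$.

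The torus generated by $Z_+$ has fixed set $F_+$. It has finitely many isotropy groups, so it contains a circle $S$ with the same fixed set. Let $\xi$ be the generator of $S$, and let $\Sigma\cong S^{2c-1}$ be a small normal sphere at a point of $F_+$. Push $\Sigma$ by the gradient flow into a tubular neighborhood of $F_-$ and project to $F_-$. This gives a smooth $S$-equivariant map $\phi:\Sigma\to F_-$.

Consider $S$-invariant $1$-forms $\eta$ on $\Sigma$ with $\eta(\xi)=1$. The integral $\int_\Sigma\eta\wedge(d\eta)^{c-1}$ is the same for all of them. Indeed, its variation is $c\int_\Sigma\dot\eta\wedge(d\eta)^{c-1}$, and this integrand is a form of top degree with zero contraction with $\xi$. The integral is nonzero. To see this, note that $S$ acts on $\Sigma\subset\C^c$ linearly with positive weights, so $\eta$ can be the standard contact form multiplied by a positive function.

The field $\xi$ has no zeros on $F_-$, so $F_-$ also has an invariant form $\eta_0$ with $\eta_0(\xi)=1$. Taking $\eta=\phi^*\eta_0$, we conclude that $\dim F_-=2c-1$ and that $\phi$ has nonzero degree. By Poincar\'e duality, $\phi^*$ is injective in real cohomology. Thus $F_-$ is a rational homology sphere, and by symmetry so is $F_+$.

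Consider the exact sequence, with real coefficients,
$$H^{j-2c}(F_+)\to H^j(M)\to H^j(M\setminus F_+)\stackrel{\delta}{\to}H^{j+1-2c}(F_+)\to H^{j+1}(M).$$
For $0<j<n$, the first term is nonzero only if $j=2c$, and the third only if $j=2c-1$. For $j=2c-1$ the map $\delta$ is integration over $\Sigma$, which is an isomorphism since $\deg\phi\neq0$. Hence $H^j(M)=0$ for $0<j<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $X$ be a unit Killing field. Choose a Cartan subalgebra of the algebra of all Killing fields that contains $X$. The images of $X$ under the Weyl group are unit fields commuting with $X$. By Proposition \ref{two} they equal $\pm X$.

Therefore $X$ is central or lies in a simple ideal of rank one. In the second case every element of this ideal is conjugate to a multiple of $X$, and so has constant length. Fields in different ideals commute, as do central fields. So Proposition \ref{two} leaves only one such ideal or only one central line.
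\end{proof}

The number $4$ in Theorem \ref{sphere} is optimal. The Aloff-Wallach space $SU(3)/S^1_{1,1}$ has positively curved metrics invariant under $SU(3)\times SO(3)$, and the second factor gives a CK-space of dimension $3$.

\section{Noncompact homogeneous manifolds}

Theorem \ref{crit} and Lemma \ref{inside} give at once

\begin{corollary}\label{nonc}
Let $\g$ be the Lie algebra of a transitive isometry group of $(M,g)$. The CK-spaces in $\g$ are the nonzero subspaces of the spaces $V(E)$ whose projection to the abelian ideal $\z$ consists of fields of constant length. In particular, $\g$ contains a CK-space if and only if $\z$ contains one or $g_o$ is special on some compact simple ideal.
\end{corollary}

The remaining problem in $\z$ contains a classical open question.

\begin{example}
Supply $S^{s-1}\times\operatorname{Hom}(\R^s,\R^n)$, $s\geq2$, with the metric $|du|^2+|dT|^2+|(dT)u|^2$. It is homogeneous under the translations in $T$ and the maps $(u,T)\mapsto(au,Ta^{-1})$, $a\in SO(s)$. The translation field $T$ has squared length $|T|^2+|Tu|^2$. This is constant exactly when $T$ is a multiple of an isometric embedding. Hence an $r$-dimensional CK-space of translations exists if and only if there is a bilinear map $z:\R^r\times\R^s\to\R^n$ with $|z(x,y)|=|x||y|$. To find all such triples $(r,s,n)$ is the general Hurwitz problem \cite{Sh}.
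\end{example}

Finally, we show that Clifford-Wolf translations far from the identity need not come from Killing fields of constant length. Wolf's Homogeneity Conjecture \cite{Wo2} asserted that the quotient of a simply connected homogeneous Riemannian manifold by a discrete group of Clifford-Wolf translations is homogeneous. It was disproved by M.~Xu and S.~Deng \cite{XD} on $Sp(2)$, and by Z.~Yan and H.~Zhang \cite{YZ} on compact normal homogeneous spaces. It already fails on $\R^3$.

\begin{pred}\label{e2}
There is a homogeneous Riemannian metric on $\R^3$ that has no CK-space, but has an infinite cyclic discrete group of Clifford-Wolf translations with non-homogeneous quotient.
\end{pred}

\begin{proof}
Let $R_t$ be the rotation of $\R^2$ through the angle $t$. Let $G=\R\times\R^2$ with the product $(t,v)(t',v')=(t+t',v+R_tv')$. Put $Q_t=R_t\diag(\alpha^2,1)R_{-t}$, where $\alpha>1$. The metric $dt^2+\langle Q_tdv,dv\rangle$ is left-invariant.

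By Milnor's formulas \cite{Mi}, its Ricci eigenvalues are $\pm\frac12(\alpha^2-\alpha^{-2})$ and $-\frac12(\alpha-\alpha^{-1})^2$. They are distinct, so the isotropy is finite and $G$ is the full connected isometry group. Here $\bb=\R^2$. For $0\neq w\in\R^2$ the function $\langle Q_tw,w\rangle$ is not constant, so there is no CK-space.

Fix $p\in\R^2$ with $0<|p|<1$ and put $\psi(t)=(1-\langle Q_t^{-1}p,p\rangle)^{1/2}$. The function
$$b(t,v)=\langle p,v\rangle+\int_0^t\psi(s)\,ds$$
has unit gradient. Hence its gradient lines minimize the distance between any two of their points. They satisfy $\dot t=\psi(t)$, $\dot v=Q_t^{-1}p$. By periodicity, the gradient flow at time $T=\int_0^{2\pi}ds/\psi(s)$ is the map
$$(t,v)\mapsto(t+2\pi,v+w),\qquad w=\int_0^{2\pi}\frac{Q_s^{-1}p}{\psi(s)}\,ds.$$
This is the left translation by $\gamma=(2\pi,w)$. Therefore $\gamma^k$ moves every point the distance $|k|T$.

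Since $\langle p,w\rangle>0$, we have $w\neq0$. Conjugation by $(t,v)$ takes $\gamma$ to $(2\pi,R_tw)$, so the centralizer of $\gamma$ in $G$ has dimension $2$. Killing fields on the quotient lift to $\gamma$-invariant Killing fields. Hence the isometry group of the three-dimensional quotient has dimension $2$, and is not transitive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALP} J.F.~Adams, P.D.~Lax, R.S.~Phillips, {\it On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. 16 (1965), 318--322.

\bibitem{BN} V.N.~Berestovski\u\i, Yu.G.~Nikonorov, {\it Clifford-Wolf homogeneous Riemannian manifolds}, J. Differential Geom. 82 (2009), 467--500. Numbering follows arXiv:0803.4368.

\bibitem{Bes} A.L.~Besse, {\it Einstein Manifolds}, Springer, 1987.

\bibitem{Fr} T.~Frankel, {\it Manifolds with positive curvature}, Pacific J. Math. 11 (1961), 165--174.

\bibitem{GKO} P.~Goddard, A.~Kent, D.~Olive, {\it Virasoro algebras and coset space models}, Phys. Lett. B 152 (1985), 88--92.

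\bibitem{GNO} P.~Goddard, W.~Nahm, D.~Olive, {\it Symmetric spaces, Sugawara's energy momentum tensor in two dimensions and free fermions}, Phys. Lett. B 160 (1985), 111--116.

\bibitem{Ko} B.~Kostant, {\it On invariant skew-tensors}, Proc. Nat. Acad. Sci. USA 42 (1956), 148--151.

\bibitem{LM} H.B.~Lawson, M.-L.~Michelsohn, {\it Spin Geometry}, Princeton Univ. Press, 1989.

\bibitem{LT} H.~Li, S.~Tolman, {\it Hamiltonian circle actions with minimal fixed sets}, Internat. J. Math. 23 (2012).

\bibitem{Mi} J.~Milnor, {\it Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.

\bibitem{Ni} Yu.G.~Nikonorov, {\it Killing vector fields of constant length on compact homogeneous Riemannian manifolds}, Ann. Global Anal. Geom. 48 (2015), 305--330; arXiv:1504.03432.

\bibitem{OV} A.L.~Onishchik, E.B.~Vinberg, {\it Lie Groups and Algebraic Groups}, Springer, 1990.

\bibitem{Sh} D.B.~Shapiro, {\it Compositions of Quadratic Forms}, de Gruyter, 2000.

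\bibitem{Si} J.~Simons, {\it On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.

\bibitem{WZ} M.~Wang, W.~Ziller, {\it Symmetric spaces and strongly isotropy irreducible spaces}, Math. Ann. 296 (1993), 285--326.

\bibitem{Wo} J.A.~Wolf, {\it Locally symmetric homogeneous spaces}, Comment. Math. Helv. 37 (1962), 65--101.

\bibitem{Wo2} J.A.~Wolf, {\it On the Homogeneity Conjecture}, arXiv:2303.16365.

\bibitem{XD} M.~Xu, S.~Deng, {\it A counter example for the Homogeneity Conjecture}, arXiv:2506.09471.

\bibitem{XN} M.~Xu, Yu.G.~Nikonorov, {\it Algebraic properties of bounded Killing vector fields}, Asian J. Math. 25 (2021).

\bibitem{XW} M.~Xu, J.A.~Wolf, {\it Killing vector fields of constant length on Riemannian normal homogeneous spaces}, Transform. Groups 21 (2016), 871--902.

\bibitem{YZ} Z.~Yan, H.~Zhang, {\it Normal homogeneous counterexamples to Wolf's Homogeneity Conjecture}, arXiv:2611.28771.

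\end{thebibliography}

\end{document}
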